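\documentclass[10pt]{article}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\hB}{\widehat B}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\supp}{supp}

\title{Contact non-squeezing at large scale via the Brouwer degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chiu and Fraser that, for
$R \geq 1$, no compactly supported contactomorphism of $\R^{2n} \times S^1$ takes the
closure of the prequantized ball $B(R) \times S^1$ into $B(R) \times S^1$. As in Fraser's
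version, the contactomorphism need not be isotopic to the identity. Earlier proofs
construct an equivariant homology theory for domains from sheaves, holomorphic curves or
generating functions. We use instead an action functional on trigonometric polynomials,
defined by one scalar ordinary differential equation. Its gradient flow turns a squeezing
into a self-map of a sphere which is not surjective and yet has degree $1$ modulo a prime.
\end{abstract}


\section{Introduction}\label{sec:intro}

By Gromov's theorem \cite{gromov}, a symplectic ball does not embed in a thinner
cylinder. Contact balls have no such notion of size, since the standard contact structure
on $\R^{2n+1}$ is preserved by dilations. Eliashberg-Kim-Polterovich \cite{ekp} found that
size reappears once the last coordinate is made periodic.

Let $n \geq 1$ and $S^1 = \R/\Z$, and give $\R^{2n} \times S^1$ the contact structure
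defined by $\alpha = d\theta - \alpha_L$, where $\alpha_L = \frac12(y\,dx - x\,dy)$. For
$z \in \R^{2n}$ we write
\[
u = u(z) = \pi |z|^2 ,
\]
and we let $\hB(R) = \{u < R\} \times S^1$ be the prequantized ball of capacity $R$. In
the terminology of \cite{fraser}, a \emph{coarse squeezing} of an open set $U_1$ into an
open set $U_2$ is a compactly supported contactomorphism $\psi$ with
$\psi(\overline{U_1}) \subset U_2$. It is a \emph{squeezing} if a compactly supported
contact isotopy joins it to the identity.

\begin{thm}[Eliashberg-Kim-Polterovich \cite{ekp}]\label{thm:ekp}
For $n \geq 2$ and $R<1$, the domain $\hB(R)$ admits a squeezing into itself. For $R$ a
positive integer it does not admit even a coarse one.
\end{thm}

Following an idea of Tamarkin, Chiu \cite{chiu} excluded squeezings for all $R \geq 1$ by
microlocal sheaf theory. Fraser \cite{fraser} excluded coarse squeezings as well, using
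$\Z_k$-equivariant contact homology. It is this last statement that we reprove.

\begin{thm}[Fraser \cite{fraser}]\label{thm:main}
If $R \geq 1$, then $\hB(R)$ admits no coarse squeezing into itself.
\end{thm}

The most elementary earlier approach we know of, and the closest to ours, is that of
Fraser-Sandon-Zhang \cite{fsz}. It extends Sandon's treatment \cite{sandon} of integer $R$
and recovers Chiu's statement. It starts from the existence and uniqueness theory of
generating functions, builds equivariant homology groups for isotopies and then for
domains, relates these to their symplectic counterparts, and computes them for balls.

The proof below needs neither generating functions nor a homology theory for domains. To a
contact Hamiltonian $H$ we attach a function $\calA_H$ on trigonometric polynomials. It is
monotone in $H$ and invariant under a time shift by $1/k$. Along a path of Hamiltonians
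having no $1$-periodic orbit that winds $k$ times around $S^1$, the gradient flow gives
equivariant maps between the sets $\{\calA_H \leq k\}$ (Theorem~\ref{thm:continuation}). A
squeezing provides one such path, and a linear interpolation of radial Hamiltonians
provides another. Together they produce a map of spheres forbidden by the Borsuk-Ulam
theorem. The isotopy hypothesis is removed beforehand by taking a commutator
(Lemma~\ref{lem:coarse}).

We do not use Theorem~\ref{thm:ekp} or any other result of symplectic or contact topology.
Beyond basic facts on differential equations and Fourier series, we rely on Schauder's
fixed point theorem, the Fredholm alternative, the implicit function theorem, and
finite-dimensional transversality and degree.

\begin{rem}[Origin of the ingredients]\label{rem:credit}
The use of $\Z_k$-symmetry, with $k$ prime and $k/\ell$ between two capacities, comes from
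\cite{chiu, fraser}. Our orbits play the part of the translated $k$-chains of action $k$ in
\cite{fsz}, and their invariance under conjugation is exploited as in \cite{sandon, fsz}.
Radial Hamiltonians are the usual test functions for a ball, see \cite{traynor}. Defining a
contact action by a differential equation is Herglotz's principle \cite{herglotz, vbs}, and
parametrizing periodic solutions of a scalar equation by their mean is a known form of
Lyapunov-Schmidt reduction, see \cite{mst}. Fourier truncation of the action goes back to
Rabinowitz \cite{rabinowitz}. Equivariant intersection arguments for Fourier subspaces
underlie the Ekeland-Hofer capacities \cite{eh}; see \cite{tarantello} for cyclic groups.
What we add is the monotone, shift-invariant form of the contact action, the estimate
\eqref{eq:estimate} that permits its truncation, and the direct construction of the map of
spheres.
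\end{rem}

\tableofcontents


\section{Squeezing vs.\ coarse squeezing}\label{sec:coarse}

Whether coarse non-squeezing is really stronger than non-squeezing is left open in
\cite{fraser, fsz}. For bounded domains it is not. The reason is a familiar device from the
theory of transformation groups, the commutator with a map that displaces the support.

\begin{lem}\label{lem:coarse}
Let $\psi$ be a compactly supported contactomorphism of $\R^{2n} \times S^1$ and let $U$ be
a set with compact closure. There is a compactly supported contact isotopy
$\{\phi_s\}_{s \in [0,1]}$ with $\phi_0 = \mathrm{id}$ and $\phi_1 = \psi$ on
$\overline U$.
\end{lem}

\begin{proof}
For $e \in \R^n$, the maps
$\tau_s(x,y,\theta) = (x + se,\, y,\, \theta - \frac s2\, e \cdot y)$ preserve $\alpha$.
Take $e$ so long that $\tau_1(\supp \psi)$ misses $\overline U$, and put
\[
\phi_s = \psi \circ (\tau_s \circ \psi^{-1} \circ \tau_s^{-1}).
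\]
Then $\phi_0 = \mathrm{id}$. The map in parentheses is supported in $\tau_s(\supp\psi)$, so
the isotopy is compactly supported and $\phi_1 = \psi$ on $\overline U$.
\end{proof}


\section{A $\Z_k$-invariant action functional}\label{sec:action}

Fix a positive integer $k$. We first construct $\calA_H$ and the maps between its sublevel
sets. In Section~\ref{sec:results} we state two facts about balls and deduce
Theorem~\ref{thm:main} from them. They are verified in Section~\ref{sec:computations}.

Identify $\R^{2n}$ with $\C^n$ by $z = y + ix$ and let $\langle\ ,\ \rangle$ be the real
inner product, so that $\alpha_L = \frac12 \langle iz, dz\rangle$. A dot denotes $d/dt$.
Periodic means $1$-periodic, and integrals without limits are taken over $t \in [0,1]$.

\smallskip
{\bf Admissible Hamiltonians.}
For a smooth function $H$ on $\C^n \times S^1$, let $\nabla H$ be its gradient in $z$ and
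let $H_\theta = \partial H/\partial \theta$. The contact vector field $X_H$ is determined
by $\alpha(X_H) = H$ and $dH + \iota_{X_H} d\alpha = H_\theta\, \alpha$. Its integral
curves are the solutions of
\begin{equation}\label{eq:flow}
\dot z = Y_H(z,\theta) := -i \nabla H + \tfrac12 H_\theta\, z,
\qquad
\dot\theta = \tfrac12 \langle iz, \dot z\rangle + H .
\end{equation}
A \emph{$k$-orbit} of $H$ is a periodic solution that winds $k$ times around $S^1$, so that
$\theta(t+1) = \theta(t) + k$ after lifting $\theta$ to $\R$.

We call $H$ \emph{admissible} if, outside a compact set, $H = c - au$ for constants $c$ and
$a$ with $a>0$ and $a \notin \Z$. An \emph{admissible path} is a smooth family
$\{H_s\}_{s \in [0,1]}$ of such functions with the same $a$ and the same compact set. The
constant $c$ may depend on $s$.

\smallskip
{\bf Action.}
Let $E_N$ be the Euclidean space of loops
\[
z(t) = \frac{1}{\sqrt\pi} \sum_{|m| \leq N} z_m e^{2\pi i m t}, \quad z_m \in \C^n,
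\qquad \|z\|^2 := \sum |z_m|^2 = \int u(z).
\]
The shift $z(t) \mapsto z(t + 1/k)$ generates an orthogonal action of $\Z_k$ on $E_N$. A
loop is fixed exactly when $z_m = 0$ for all $m$ not divisible by $k$.

Given a loop $z$, we try to solve the second equation of \eqref{eq:flow} by
$\theta = kt + v$ with $v$ periodic. This can always be done up to a constant error, and
the constant defines the action.

\begin{lem}\label{lem:action}
For every smooth $H$ and every $z \in E_N$ there is a unique pair, consisting of a smooth
periodic function $v$ with $\int v = 0$ and a number $\calA_H(z)$, such that
\begin{equation}\label{eq:action}
\dot v = \tfrac12 \langle iz, \dot z\rangle + H(z, kt + v) - \calA_H(z).
\end{equation}
The pair depends smoothly on $z$, and on $(s,z)$ for a smooth family $H_s$. Moreover:
\begin{enumerate}
\item[\rm (a)] $\calA_H - \calA_K \leq \sup (H - K)$;
\item[\rm (b)] $\calA_H$ is $\Z_k$-invariant;
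\item[\rm (c)] if $H = h(u)$, then $\calA_H(z) = \sum m |z_m|^2 + \int h(u(z))$.
\end{enumerate}
\end{lem}

\begin{proof}
The equation has the form $\dot v = f(t,v) - A$, with $f$ smooth, bounded and periodic in
$t$. Send $v$ to the mean-zero primitive of $f(t,v) - \int f(t,v)$. This is a continuous
self-map of the compact convex subset of $C^0(S^1)$ formed by the mean-zero functions with
Lipschitz constant at most $2\sup|f|$. By Schauder's theorem it has a fixed point, which is
a solution and is therefore smooth.

Now let $\dot v = f(t,v) - A$ and $\dot w = g(t,w) - A'$, with $v$ and $w$ periodic of mean
zero. The periodic function $v - w$ vanishes identically or takes both signs. In either
case it has a zero $t_0$ at which its derivative is non-negative. Hence
\[
A - A' \leq (f - g)(t_0, v(t_0)).
\]
This gives (a). If $f = g$, it gives $A = A'$ by symmetry, and then $v = w$ because they
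solve the same initial value problem at $t_0$. Uniqueness implies (b): since $H$ is
periodic in $\theta$, shifting both $z$ and $v$ by $1/k$ preserves \eqref{eq:action}.
Integrating \eqref{eq:action} gives (c).

Finally, for $b \in C^0(S^1)$ consider the operator
\[
L_b : \{ w \in C^1(S^1) : \textstyle\int w = 0\} \times \R \to C^0(S^1),
\qquad L_b(w,c) = \dot w - bw + c .
\]
It is a compact perturbation of the isomorphism $L_0$. It is injective, by the uniqueness
argument applied to $f(t,w) = b(t) w$. So it is an isomorphism. The linearization of
\eqref{eq:action} in the unknown pair is $L_b$ with $b = H_\theta(z, kt+v)$, and smooth
dependence follows from the implicit function theorem.
\end{proof}

\smallskip
{\bf Continuation maps.}
The function $\theta = kt + v$ satisfies the second equation of \eqref{eq:flow} precisely
when $\calA_H(z) = k$. We therefore consider the $\Z_k$-invariant sets
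\[
X_N(H) = \{ z \in E_N : \calA_H(z) \leq k \}.
\]
By Lemma~\ref{lem:action}(a), $H \leq K$ implies $X_N(K) \subset X_N(H)$.

\begin{thm}\label{thm:continuation}
Let $\{H_s\}$ be an admissible path such that no $H_s$ has a $k$-orbit. For all
sufficiently large $N$ there is a continuous $\Z_k$-equivariant map
$X_N(H_1) \to X_N(H_0)$ which is the identity on $\bigcap_s X_N(H_s)$.
\end{thm}

The proof rests on a formula for the derivative of the action.

\begin{lem}\label{lem:variation}
Let $H$ be admissible and $z \in E_N$. Put $\theta = kt + v$ with $v$ as in
\eqref{eq:action}, $b = H_\theta(z,\theta)$ and $\beta = \sup |H_\theta|$. There are a
periodic function $\rho$ and a constant $\mu$ with
\[
\dot\rho + b\rho = \mu, \qquad e^{-\beta} \leq \rho \leq e^{\beta},
\]
such that
\begin{align}
d\calA_H(z)[-i\xi] &= \int \big\langle \rho\, (\dot z - Y_H(z,\theta)) + \tfrac12 \mu z,\
\xi \big\rangle \qquad \text{for all } \xi \in E_N, \label{eq:variation}\\
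d\calA_H(z)[\dot z] &= -k\mu. \label{eq:mu}
\end{align}
\end{lem}

\begin{proof}
Solve $L_{-b}(w, -\mu) = -b$ and put $\rho = 1 + w$. Then $\dot\rho + b\rho = \mu$ and
$\int \rho = 1$, so $\rho(t_0) = 1$ for some $t_0$. The function
$\rho(t) \exp \int_{t_0}^t b$ is monotone on $\R$, as its derivative has the sign of $\mu$.
It is thus at least $1$ on one of the intervals $[t_0 - 1, t_0]$, $[t_0, t_0+1]$ and at
most $1$ on the other. Each interval is a full period, which gives both bounds on $\rho$.

For every periodic $C^1$ function $w$ of mean zero,
\begin{equation}\label{eq:adjoint}
\int \rho\, (\dot w - bw) = -\mu \int w = 0 .
\end{equation}
Differentiate \eqref{eq:action} in a direction $\xi \in E_N$, and let $w$ now denote the
variation of $v$. We find
\[
\dot w - bw + d\calA_H(z)[\xi] = q_\xi :=
\tfrac12 \langle i\xi, \dot z\rangle + \tfrac12 \langle iz, \dot\xi\rangle
+ \langle \nabla H, \xi \rangle .
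\]
Multiply by $\rho$, use \eqref{eq:adjoint} and integrate by parts:
\[
d\calA_H(z)[\xi] = \int \rho\, q_\xi
= \int \big\langle -i\rho \dot z - \tfrac12 \dot\rho\, iz + \rho \nabla H,\ \xi \big\rangle .
\]
Since $\dot\rho = \mu - b\rho$, the first entry equals
$-i \big(\rho(\dot z - Y_H) + \frac12 \mu z\big)$. This is \eqref{eq:variation}.

Differentiating \eqref{eq:action} in $t$ instead gives
$\ddot v - b\dot v = q_{\dot z} + kb$. By \eqref{eq:adjoint} with $w = \dot v$ we get
$\int \rho\, q_{\dot z} = -k \int b\rho = -k\mu$, which is \eqref{eq:mu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuation}]
Write $\calA_s = \calA_{H_s}$, and let $\grad \calA_s$ be its gradient on $E_N$. The letter
$C$ denotes positive constants independent of $s$, $N$ and $z$.

\smallskip
(I) \emph{An estimate.} Put $Dz = \dot z - 2\pi i a z$. The operator $D$ preserves $E_N$
and multiplies $z_m$ by $2\pi i (m - a)$. As $a \notin \Z$, we have
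$\|z\| + \|\dot z\| \leq C\|Dz\|$. By admissibility, $Z_s := Y_{H_s} - 2\pi i a z$ vanishes
outside a fixed compact set, so it is uniformly bounded, and so is $\partial_\theta H_s$.
Take $\xi = Dz$ in \eqref{eq:variation}. The term containing $\mu$ drops out, because
$\int \langle z, Dz \rangle = 0$. Therefore
\[
\|\grad \calA_s(z)\|\, \|Dz\| \ \geq\ \int \rho\, \langle Dz - Z_s, Dz\rangle
\ \geq\ C^{-1} \|Dz\|^2 - C\|Dz\| ,
\]
and so
\begin{equation}\label{eq:estimate}
\|z\| + \|\dot z\| \leq C \big(1 + \|\grad \calA_s(z)\|\big).
\end{equation}

(II) \emph{For large $N$, the number $k$ is a regular value of every $\calA_s$ on $E_N$.}
Otherwise there are $N_j \to \infty$, $s_j \to s$ and critical points $z^j \in E_{N_j}$ of
$\calA_{s_j}$ with value $k$. Let $v^j$, $\theta^j$, $\rho^j$, $\mu^j$ be the corresponding
data of Lemma~\ref{lem:variation}. By \eqref{eq:mu}, $\mu^j = 0$. The sequences $z^j$,
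$v^j$ and $\rho^j$ are bounded in the Sobolev space $W^{1,2}(S^1)$, by \eqref{eq:estimate},
\eqref{eq:action} and Lemma~\ref{lem:variation} respectively. Along a subsequence they
converge uniformly to limits $z$, $v$ and $\rho > 0$, and their derivatives converge weakly
in $L^2$. Put $\theta = kt + v$.

Any given trigonometric polynomial $\xi$ lies in $E_{N_j}$ for large $j$. Passing to the
limit in \eqref{eq:variation} gives
$\int \rho\, \langle \dot z - Y_{H_s}(z,\theta), \xi \rangle = 0$ for all such $\xi$, so
$\dot z = Y_{H_s}(z,\theta)$. Passing to the limit in \eqref{eq:action} gives the second
equation of \eqref{eq:flow}. Thus $(z,\theta)$ is a $k$-orbit of $H_s$, contrary to the
hypothesis.

\smallskip
(III) \emph{The map.} Fix $N$ as in (II). There is $\delta > 0$ such that
$\|\grad \calA_s(z)\| \geq \delta$ for all $(s,z)$ with $|\calA_s(z) - k| \leq \delta$.
Indeed, a sequence in $[0,1] \times E_N$ along which $\grad \calA_s \to 0$ and
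$\calA_s \to k$ is bounded by \eqref{eq:estimate}, and a limit point would contradict (II).

The vector field $-\grad \calA_s / \|\grad \calA_s\|^2$ is therefore bounded on
$\{|\calA_s - k| \leq \delta\}$. It is equivariant and lowers $\calA_s$ at unit rate.
Following it from $z$ for time $\max(\calA_s(z) - k, 0)$ defines an equivariant retraction
of $\{\calA_s \leq k + \delta\}$ onto $X_N(H_s)$.

Choose $0 = s_0 < \dots < s_p = 1$ with $\sup |H_{s_{j+1}} - H_{s_j}| \leq \delta$. By
Lemma~\ref{lem:action}(a), $X_N(H_{s_{j+1}}) \subset \{\calA_{s_j} \leq k + \delta\}$. The
retractions thus restrict to maps $X_N(H_{s_{j+1}}) \to X_N(H_{s_j})$, and their
composition is the required map.
\end{proof}


\subsection{Two facts about balls, and non-squeezing}\label{sec:results}

For an integer $j \geq 0$ and $r > 0$, consider the $\Z_k$-invariant sphere
\[
\Sigma_N(j,r) = \{ z \in E_N : \|z\|^2 = r, \ z_m = 0 \text{ for } m > j \}.
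\]
Parts (a) and (c) of Lemma~\ref{lem:action} show that, for constants $M$ and
$\epsilon > 0$,
\begin{equation}\label{eq:low}
H \leq M - \epsilon u \ \text{ and } \ r \geq M/\epsilon
\quad \Longrightarrow \quad \Sigma_N(0,r) \subset X_N(H).
\end{equation}

In the next two statements $\ell$ is a positive integer. The first concerns a ball of
capacity above $k/\ell$, and the second a ball of capacity below $k/\ell$.

\begin{prop}\label{prop:large}
Let $R_1 > 0$ and $k/R_1 < a < \ell$ with $a \notin \Z$. Then $H_0 = a(R_1 - u)$ has no
$k$-orbit, and every $z \in X_N(H_0)$ has $z_m \neq 0$ for some $m < \ell$.
\end{prop}

\begin{prop}\label{prop:small}
Let $0 < R < R_2$ and $\ell R_2 < k < (\ell+1) R_2$. Let $H$ be admissible and negative
outside $\hB(R)$. For every sufficiently large $r$ there is an admissible path $\{K_s\}$
without $k$-orbits such that $K_0 \geq H$ and, for all $N$,
\[
\Sigma_N(\ell, r) \subset X_N(K_1), \qquad
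\Sigma_N(0, r) \subset \bigcap\nolimits_s X_N(K_s).
\]
\end{prop}

The topological input is a classical form of the Borsuk-Ulam theorem (see
\cite[Chapter II]{tomdieck}). We include its proof.

\begin{lem}\label{lem:bu}
Let $k$ be an odd prime, let $\Z_k$ act orthogonally on a Euclidean space $V$ of dimension
at least $2$, and let $\Sigma \subset V$ be a sphere centred at $0$. If
$g : \Sigma \to \Sigma$ is continuous, equivariant and the identity on the fixed set
$\Sigma^{\Z_k}$, then $\deg g \equiv 1 \pmod k$. In particular $g$ is surjective.
\end{lem}

\begin{proof}
The equivariant map $G : \Sigma \times [0,1] \to V$, $G(x,s) = (1-s)x + s g(x)$, has no
zero on the compact set $T = (\Sigma \times \{0,1\}) \cup (\Sigma^{\Z_k} \times [0,1])$.
Approximating and then averaging over the group, we may replace $G$ by a uniformly close
smooth equivariant map, still without zeros on $T$. Off $T$ the action is free, because $k$
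is prime, so equivariant maps to $V$ are there the sections of a vector bundle over the
quotient manifold. By transversality, a small equivariant perturbation supported away from
$T$ makes $0$ a regular value.

The signed number of zeros is then $\pm(\deg g - 1)$. The zeros come in orbits of $k$
points. The sign is constant on each orbit, since a group of odd order preserves the
orientations of $V$ and $\Sigma$. Hence $k$ divides $\deg g - 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $R \geq 1$ and that $\hB(R)$ has a coarse squeezing into itself. By
Lemma~\ref{lem:coarse} we may take it to be the end $\phi_1$ of a compactly supported
contact isotopy $\{\phi_s\}$ starting at the identity. By compactness there is $R_1 > R$
such that $\phi_1$ maps the closure of $\hB(R_1)$ into $\hB(R)$.

Choose an irrational $R_2 \in (R, R_1)$, and then an odd prime $k$ so large that
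$k/R_2 - k/R_1 > 1$. Let $\ell$ be the integer part of $k/R_2$. Then
\[
\ell R_2 < k < (\ell+1) R_2, \qquad k/R_1 < \ell, \qquad 1 \leq \ell < k .
\]
The inequality $\ell < k$ is the only use we make of the hypothesis $R \geq 1$.

Take $H_0 = a(R_1 - u)$ as in Proposition~\ref{prop:large}. Write
$\phi_s^* \alpha = f_s \alpha$ with $f_s > 0$, and let
\[
H_s = (f_s H_0) \circ \phi_s^{-1}
\]
be the Hamiltonian of the contact vector field $(\phi_s)_* X_{H_0}$. This is an admissible
path. It has no $k$-orbits, since $\phi_s$ conjugates the flows of $H_0$ and $H_s$ and
preserves winding numbers. The set $\{H_1 \geq 0\}$ is the image under $\phi_1$ of the
closure of $\hB(R_1)$, so $H_1$ is negative outside $\hB(R)$.

The functions $H_s + au$ are uniformly bounded. By \eqref{eq:low} we can fix $r$ so large
that $\Sigma_N(0,r) \subset X_N(H_s)$ for all $s$ and $N$, and also so large that
Proposition~\ref{prop:small} provides a path $\{K_s\}$ for $H = H_1$. Then fix
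$N \geq \ell$ so large that Theorem~\ref{thm:continuation} applies to both paths. We obtain
an equivariant map
\[
F : \ \Sigma := \Sigma_N(\ell, r) \ \subset\ X_N(K_1) \longrightarrow X_N(K_0)
\ \subset\ X_N(H_1) \longrightarrow X_N(H_0)
\]
which is the identity on $\Sigma_N(0,r)$.

Let $P$ be the projection of $E_N$ that deletes the coefficients $z_m$ with $m \geq \ell$.
By Proposition~\ref{prop:large}, $PF$ never vanishes. So
\[
g = \sqrt r\, \frac{PF}{\|PF\|} : \Sigma \to \Sigma
\]
is continuous and equivariant, and it is the identity on $\Sigma_N(0,r)$. Since $\ell < k$,
every multiple of $k$ that is at most $\ell$ is at most $0$. Hence
$\Sigma^{\Z_k} \subset \Sigma_N(0,r)$, and $g$ is surjective by Lemma~\ref{lem:bu}. But $g$
misses every loop with $z_\ell \neq 0$. This is a contradiction.
\end{proof}


\subsection{Computations for radial Hamiltonians}\label{sec:computations}

For $H = h(u)$, the equations \eqref{eq:flow} become $\dot z = -2\pi i\, h'(u) z$ and
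$\dot\theta = h(u) - u h'(u)$. Thus $u$ is constant along solutions, and on a $k$-orbit
\begin{equation}\label{eq:radial}
\text{either } u = 0 \text{ and } h(0) = k, \qquad
\text{or } m := -h'(u) \in \Z \text{ and } h(u) + mu = k .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Both alternatives in \eqref{eq:radial} fail, since $aR_1 > k$ and $a \notin \Z$. By
Lemma~\ref{lem:action}(c),
\[
\calA_{H_0}(z) = aR_1 + \sum (m - a) |z_m|^2 ,
\]
and this exceeds $k$ if $z_m = 0$ for all $m < \ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
On $\{u \geq R\}$ the function $H/u$ is negative, with a negative limit at infinity. So we
can fix $\epsilon \in (0,1)$ with
\[
H \leq -\epsilon u \ \text{ on } \{u \geq R\}, \qquad (\ell + 1 - \epsilon) R_2 > k .
\]

(I) \emph{A convex set of Hamiltonians without $k$-orbits.} Let $\calC$ be the set of
smooth convex functions $h : [0,\infty) \to \R$ such that
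\[
h' = -\epsilon \text{ near infinity}, \qquad h(R_2) \leq 0, \qquad
h(u) + (\ell+1) u > k \ \text{ for all } u \geq 0 .
\]
This set is convex. For $h \in \calC$, the last condition excludes the first alternative
in \eqref{eq:radial}, and also the second one when $m \geq \ell + 1$. If
$m = -h'(u) \leq \ell$, then convexity of $h$ gives
\[
h(u) + mu \leq h(R_2) + m R_2 \leq \ell R_2 < k .
\]
Hence $h(u)$ has no $k$-orbit.

\smallskip
(II) \emph{The path.} Let $\chi$ be a smooth convex function that is positive on $[0,R_2)$
and zero on $[R_2, \infty)$, and put $h_0(u) = \Lambda \chi(u) - \epsilon u$ with
$\Lambda > 0$. The inequality $h_0(u) \geq H$ holds for $u \geq R$, and the inequality
$h_0(u) + (\ell+1)u > k$ holds for $u > k/(\ell+1-\epsilon)$. In both cases the remaining
values of $u$ form a compact subinterval of $[0,R_2)$. We can therefore fix $\Lambda$ so
large that $h_0 \in \calC$ and $h_0(u) \geq H$ everywhere.

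Let $M = \max\big(h_0(0), (\ell+1)R_2\big)$ and take any $r \geq 2M/\epsilon$. Let $h_1$ be
a smooth convex function that equals $(\ell+1)(R_2 - u)$ for $u \leq 4(\ell+1) r$ and has
slope $-\epsilon$ near infinity. Then
\begin{equation}\label{eq:h1}
0 \ \leq\ h_1(u) - (\ell+1)(R_2 - u) \ \leq\ \frac{u^2}{4r} .
\end{equation}
The lower bound is convexity. For the upper bound, $h_1(u) \leq h_1(0)$ shows that the
middle term is at most $(\ell+1)u$, and this is at most $u^2/(4r)$ once
$u \geq 4(\ell+1)r$. The lower bound and $h_1(R_2) = 0$ show that $h_1 \in \calC$.

By (I), $K_s = (1-s) h_0(u) + s h_1(u)$ is an admissible path without $k$-orbits. Both
$h_0$ and $h_1$ have slope at most $-\epsilon$ everywhere, so $K_s \leq M - \epsilon u$.
By \eqref{eq:low}, $\Sigma_N(0,r) \subset X_N(K_s)$ for all $s$.

\smallskip
(III) \emph{The larger sphere.} For $z \in \Sigma_N(\ell,r)$ put
\[
Q = \sum (\ell + 1 - m) |z_m|^2 \ \geq\ r .
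\]
Apply Parseval's identity to the loop $\pi\, z \otimes z$ in $\C^n \otimes \C^n$, whose
pointwise norm is $u(z)$. An integer $p \leq 2\ell$ is a sum $m + m'$ with
$m, m' \leq \ell$ in exactly $2\ell + 1 - p$ ways. So, by the Cauchy-Schwarz inequality,
\[
\int u(z)^2 = \sum_p \Big| \sum_{m + m' = p} z_m \otimes z_{m'} \Big|^2
\leq \sum_{m, m'} (2\ell + 1 - m - m')\, |z_m|^2 |z_{m'}|^2 \leq 2rQ .
\]
Lemma~\ref{lem:action}(c) and \eqref{eq:h1} now give
\[
\calA_{K_1}(z) \ \leq\ (\ell+1) R_2 - Q + \frac{1}{4r} \int u(z)^2
\ \leq\ M - \frac Q2 \ \leq\ M - \frac r2 \ <\ 0 .
\]
Thus $z \in X_N(K_1)$.
\end{proof}


\section{Equivariant squeezing and squeezing room}\label{sec:room}

Two further forms of Theorem~\ref{thm:main} appear in \cite{fraser}. For completeness we
recall how they follow from it.

\begin{cor}[\cite{fraser}]\label{cor:forms}
\begin{enumerate}
\item[\rm (a)] Let $0 < \ell < k$ be integers and let $R_2 < 1/\ell < R_1$. No coarse
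squeezing of $\hB(R_1)$ into $\hB(R_2)$ commutes with the shift
$\theta \mapsto \theta + 1/k$.
\item[\rm (b)] Let $j$ be a positive integer and let $1/(j+1) \leq R < 1/j$. No coarse
squeezing of $\hB(R)$ into itself is supported in $\hB(1/j)$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The covering $(z,\theta) \mapsto (\sqrt k\, z, k\theta)$ pulls $\alpha$ back to
$k\alpha$, and the shift generates its deck group. A map as in (a) would descend to a
coarse squeezing of $\hB(kR_1)$ into $\hB(kR_2) \subset \hB(kR_1)$, although $kR_1 > 1$.

(b) The map $(z,\theta) \mapsto \big( (1 + ju)^{-1/2} e^{2\pi i j\theta} z, \theta\big)$ of
\cite{ekp} is a diffeomorphism of $\C^n \times S^1$ onto $\hB(1/j)$ and pulls $\alpha$ back
to $\alpha/(1 + ju)$. It conjugates a map as in (b) to a coarse squeezing of $\hB(R')$ into
itself, where $R' = R/(1 - jR) \geq 1$.
\end{proof}

\paragraph{Future work}
The linear structure of $\R^{2n}$ enters our argument through Fourier series and through
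the translations in Lemma~\ref{lem:coarse}. The contact homology of \cite{ekp, fraser} is
also available for prequantizations of other Liouville manifolds. We do not know whether an
equally elementary argument exists in that setting.


\end{document}
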